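# A short proof that order-invariant two-variable logic is first-order on structures of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk and Grange proved that, on classes of bounded degree, every property definable in order-invariant two-variable logic is definable in first-order logic without an order. We prove this theorem, including its extensions to counting quantifiers and constants, from one greedy lemma. The proof uses no games, no neighbourhood types and no external results. It gives an explicit first-order sentence of singly exponential length.

## 1. Introduction

A sentence over $\Sigma\cup\{<\}$ is *order-invariant* if its truth in a finite $\Sigma$-structure does not depend on the linear order that interprets $<$. Zeume and Harwath [8] asked whether every order-invariant sentence of two-variable logic $\mathrm{FO}^2$ is equivalent to a first-order sentence without the order.

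**Previous work.** Grange [6] answered this positively on classes of bounded degree, also for the counting extension $\mathrm C^2$. The journal version is by Bednarczyk and Grange [2, Theorem 5.1 and §§5.5–5.6]. Their proof has four stages:

1. Separate rare from frequent neighbourhood types, and find scattered occurrences of the frequent ones.
2. Build an order with $4k+4$ segments, where $k$ is the quantifier rank.
3. Transfer this order to a second structure.
4. Win a pebble game by a strategy with six cases and three invariants.

Counting and constants are then handled by modifying the construction.

Ghasemi and Grange [5] recently used the same scheme for *cluster first-order logic* on coloured graphs. Aoki [1] extended their result to relational vocabularies by a reduction to it. I know of no earlier proof of the two-variable theorem that avoids this scheme. The complexity of deciding invariance, also determined in [2], is a separate matter with a short treatment in [3].

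**The result.** Let $\Sigma$ be a finite vocabulary of relation and constant symbols.

> **Theorem.** Given $d\in\mathbb N$ and a $\mathrm C^2$ sentence $\varphi$ over $\Sigma\cup\{<\}$, one can compute a first-order sentence $\Phi$ over $\Sigma$ such that, for every finite $\Sigma$-structure $\mathcal A$ of degree at most $d$:
>
> (a) if $(\mathcal A,<)\models\varphi$ for every linear order $<$, then $\mathcal A\models\Phi$;
>
> (b) if $\mathcal A\models\Phi$, then $(\mathcal A,<)\models\varphi$ for some linear order $<$.
>
> For fixed $\Sigma$ and $d$, the length of $\Phi$ is $2^{O(|\varphi|^2)}$.

If $\varphi$ is order-invariant, even just on a given class of degree at most $d$, then (a) and (b) say that $\varphi$ and $\Phi$ are equivalent on that class. Hence **order-invariant $\mathrm{FO}^2$ and $\mathrm C^2$ are contained in $\mathrm{FO}$ on every class of bounded degree.** This is the full theorem of [2].

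**What is new.** The contribution is the proof, together with the explicit sentence and its length bound. No length bound is stated in [2].

We work in a single structure and greedily fix the two ends of an order, placing sample witnesses there. If some kind of witness can no longer be sampled, then all witnesses of that kind lie in a bounded set, which is just as useful. This replaces the analysis of rare and frequent types. The sentence $\Phi$ then quantifies over the two ends, which replaces the second structure and the game.

Placing ordered balls at both ends of the order is an idea from [6, 2]. Using extremal elements as witnesses is standard for two-variable logic over orders [4, 7]. Deciding formulas by extending finite conditions is in the spirit of Robinson's finite forcing.

## 2. Definitions

Structures are finite and non-empty, and "order" means a strict linear order on the whole domain. Two distinct elements are *adjacent* if they occur together in a tuple of a $\Sigma$-relation. The order plays no part in adjacency. The *degree* of a structure is the maximum number of elements adjacent to one element.

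Write $B_r(a)$ and $B_r(X)$ for the sets of elements within distance $r$ of an element $a$ or a set $X$. If the degree is at most $d$, then $|B_r(X)|\le(d+1)^r|X|$.

Formulas of $\mathrm C^2$ use the variables $x,y$, equality, Boolean connectives and the quantifiers $\exists^{\ge j}$ for $j\geq1$. We read $\exists$ as $\exists^{\ge1}$ and $\forall$ as $\neg\exists\neg$. *Rank* means quantifier rank.

Fix a sentence $\varphi$ of rank $k$, with $\ell$ subformulas and all counting indices at most $m$, where $m\ge1$. Put
$$K=m+d,\qquad D=(d+1)^k,\qquad c=2^{\ell+2}KD^3 .$$
Throughout, $\mathcal A$ is a structure of degree at most $d$, with domain $A$.

**Frames.** A *frame* is a pair $p=(u,v)$ of lists of elements such that the concatenation $uv$ is non-empty, has no repetitions, and contains the values of all constants. We also write $p$ for the set of elements of $uv$.

An order *fits* $p$ if its increasing enumeration begins with $u$ and ends with $v$. Every frame has a fitting order. If at least one of two elements lies in $p$, then all fitting orders compare them in the same way.

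An *extension* of $p$ is a frame of the form $(uu',v'v)$. An order that fits an extension of $p$ also fits $p$.

**Truncation.** For $X\subseteq A$, put
$$X_r=\{b\in A: B_r(b)\subseteq X\},$$
so that $X=X_0\supseteq X_1\supseteq\cdots$. The *truncation* $\theta^X$ of a formula $\theta$ is obtained by restricting each quantifier to $X_r$, where $r$ is the rank of that quantifier's scope.

The sets $X_r$ lie in $X$ and do not depend on the order. So if $X$ contains the constants and the values of the free variables, then $\theta^X$ depends on the order only through its restriction to $X$.

**Good frames.** A frame $p$ is *$r$-good* if, for every order fitting $p$, every set $X\supseteq p$ and every subformula $\theta$ of $\varphi$ of rank at most $r$,
$$\theta\leftrightarrow\theta^X\quad\text{holds for all values of the free variables in }X_r .$$
Every frame is $0$-good, since truncation does not change quantifier-free formulas.

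## 3. The greedy lemma

> **Lemma.** Let $r<k$. Every $r$-good frame $p$ has an $(r+1)$-good extension with at most $c|p|$ elements.

**Proof.** Consider the subformulas of $\varphi$ that have rank at most $r$ and at most one free variable. Given an order, the *colour* of an element $b$ is the set of these formulas that are true at $b$. There are at most $2^\ell$ colours. They have two properties.

**(1)** *If two orders fit $p$ and agree on $B_r(b)$, they give $b$ the same colour.*

Indeed, the orders agree on $X=p\cup B_r(b)$, so they give each $\theta^X(b)$ the same value. As $b\in X_r$ and $p$ is $r$-good, this is the value of $\theta(b)$ in both orders.

**(2)** *Fix an order and a subformula $\psi(x,y)$ of rank at most $r$. If $b,b'\notin B_1(a)$ have the same colour and lie on the same side of $a$, then $\psi(a,b)\leftrightarrow\psi(a,b')$.*

Indeed, since there are only two variables, $\psi$ is a Boolean combination of subformulas with at most one free variable and of atoms containing both variables. The former agree at $(a,b)$ and $(a,b')$ because the colours agree. Among the latter, $x<y$ and $y<x$ agree at the two pairs, and all the others are false at both.

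**Step 1: collect samples.** Start with $q=(u,v)$ equal to $p$, and repeat the following for as long as possible.

> Choose an order fitting the current frame $q$, and an element $b\notin B_r(q)$ whose colour $\gamma$ in that order has fewer than $2K$ samples so far. List $B_r(b)$ increasingly in that order. If $\gamma$ has fewer than $K$ samples, append this list to $u$. Otherwise, prepend it to $v$. Declare $b$ a *sample* of $\gamma$.

Each step yields an extension, because $B_r(b)$ is disjoint from $q$. By (1), the sample $b$ has colour $\gamma$ in every order fitting the new frame or any later one. The process stops after at most $2K\cdot2^\ell$ steps, each of which adds at most $D$ elements.

Let $q=(u,v)$ now be the final frame, and put $S=B_r(q)$. Since no further step is possible, we have:

**(3)** *In every order fitting $q$, if $b\notin S$, then each of $u$ and $v$ contains at least $m+d$ elements of the same colour as $b$.*

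**Step 2: locate witnesses.** Let $\theta(x)=\exists^{\ge j}y\,\psi(x,y)$ be a subformula of $\varphi$, with $\psi$ of rank $r$. Fix an order fitting $q$ and an element $a$. Call $b$ a *witness* if $\psi(a,b)$ holds.

**(4)** *If $\theta(a)$ holds, then at least $j$ witnesses lie in $S\cup B_1(a)$.*

This is clear if all witnesses lie there. Otherwise, take a witness $b\notin S\cup B_1(a)$, and suppose first that $a<b$. The list $v$ is a final segment that does not contain $b$, so all its elements are greater than $b$, and hence than $a$. By (3), at least $m+d$ of them have the colour of $b$. At most $d$ of these are adjacent to $a$. The others are witnesses by (2), they lie in $S$, and there are at least $m\ge j$ of them. If $b<a$, use $u$ in place of $v$.

**Step 3: enlarge the frame.** Append to $u$ the elements of $B_{r+1}(S)\setminus q$, in any sequence, and call the resulting frame $p^+$. Its set of elements is $B_{2r+1}(q)$, so
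$$|p^+|\le D^2\bigl(|p|+2^{\ell+1}KD\bigr)\le c|p| .$$

To show that $p^+$ is $(r+1)$-good, fix an order fitting $p^+$ and a set $X\supseteq p^+$. Subformulas of rank at most $r$ are covered by the goodness of $p$, and truncation commutes with Boolean connectives. Up to exchanging $x$ and $y$, it remains to treat a formula $\theta$ as in Step 2, at an element $a\in X_{r+1}$. If $\theta$ is a sentence, take any such $a$. One exists because $\emptyset\ne S\subseteq X_{r+1}$.

We have $S\cup B_1(a)\subseteq X_r$. Using first (4) and then the goodness of $p$,
$$
\begin{aligned}
\theta(a)
&\iff \text{at least $j$ elements $b\in X_r$ satisfy }\psi(a,b)\\
&\iff \text{at least $j$ elements $b\in X_r$ satisfy }\psi^X(a,b)\\
&\iff \theta^X(a). \qquad\blacksquare
\end{aligned}
$$

## 4. Proof of the theorem

Applying the lemma $k$ times shows that every frame $p$ has a $k$-good extension with at most $c^k|p|$ elements. Let $s$ be one more than the number of constant symbols, so that every structure has a frame with at most $s$ elements. Put $n=c^ks$ and $N=c^kn$.

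**The sentence.** For a list of fresh variables $z=z_1\dots z_h$, obtain a first-order $\Sigma$-formula $\varphi^*(z)$ from $\varphi^X$ as follows.

- Write each restriction $y\in X_r$ as $\forall y'\,\bigl(\operatorname{dist}(y,y')\le r\to\bigvee_i y'=z_i\bigr)$, and likewise for $x$. Here $\operatorname{dist}\le r$ is the usual first-order distance formula.
- Write each atom $t<t'$ as $\bigvee_{i<i'}(t=z_i\wedge t'=z_{i'})$.
- Write each $\exists^{\ge j}y\,\chi$ as $\exists y_1\dots y_j\,\bigl(\bigwedge_{i<i'}y_i\ne y_{i'}\wedge\forall y\,((\bigvee_i y=y_i)\to\chi)\bigr)$ with fresh $y_i$, and likewise for $x$.

Suppose that $z$ lists a set $X$ containing the constants, increasingly with respect to an order $<$. Then $\varphi^*(z)$ says exactly that $(\mathcal A,<)\models\varphi^X$. By the definition of goodness, we get:

**(5)** *If an order $<$ fits a $k$-good frame $p$, and $z$ is an increasing list containing all elements of $p$, then $\mathcal A\models\varphi^*(z)$ if and only if $(\mathcal A,<)\models\varphi$.*

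Let $\Phi$ say:

> There is a frame $(u,v)$ with at most $n$ elements such that $\varphi^*(uwv)$ holds for every list $w$ for which $uwv$ has no repetitions and has length at most $N$.

This is a first-order $\Sigma$-sentence, computable from $\varphi$ and $d$. To write it out, take a finite disjunction over the lengths of $u$ and $v$, and a finite conjunction over the length of $w$.

**Proof of (a).** Suppose that every order satisfies $\varphi$. Choose a $k$-good frame $(u,v)$ with at most $n$ elements. Any repetition-free list $uwv$ is increasing in some order that fits $(u,v)$: put the remaining elements between $w$ and $v$. So $\varphi^*(uwv)$ holds by (5), and $\mathcal A\models\Phi$.

**Proof of (b).** Suppose that $(u,v)$ witnesses $\Phi$. Choose a $k$-good extension $(uu',v'v)$ with at most $N$ elements, and an order $<$ that fits it. Taking $w=u'v'$ in $\Phi$ gives $\varphi^*(uu'v'v)$. By (5), $(\mathcal A,<)\models\varphi$.

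**Length.** None of the three replacements duplicates a subformula, so the length of $\Phi$ is polynomial in $N$, $m$ and $|\varphi|$. For fixed $\Sigma$ and $d$, both $m$ and $c$ are $2^{O(|\varphi|)}$, even if counting indices are written in binary. Hence $N=sc^{2k}=2^{O(|\varphi|^2)}$, and the bound follows. $\blacksquare$
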